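# Factorization and strong finite-dimensional approximation in operator algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hartz proved that an operator algebra $A$ is residually finite-dimensional (RFD) exactly when its representations are weak operator limits of finite-dimensional ones, and that "weak" cannot be replaced by "strong". We prove an Exel–Loring theorem that also covers the strong and strong-$*$ topologies. In each case, approximation is equivalent to a local-to-global principle for the equation $h=cxa$, $\|x\|\le1$, in matrices over $A$. We deduce that $C^*_{\max}(A)$ is RFD for every multiplier algebra, and for $A=R(K)$ with $K\subset\mathbb C$ any compact set. In contrast, strong approximation fails for a doubly generated uniform algebra and for a singly generated RFD algebra. We also separate all the approximation properties involved, and answer a question of Hartz on matrix norms.

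## 1. Introduction

Operator algebras are unital and norm closed. *Representations* are unital completely contractive homomorphisms, and are applied entrywise to matrices. An algebra is *RFD* if its representations on finite-dimensional spaces determine all its matrix norms.

A *finite-rank representation* on $H$ is a map $J\rho(\cdot)J^*$, where $\rho$ is a finite-dimensional representation and $J$ is an isometry into $H$. For $\tau\in\{W,S,S',S^*\}$, call a representation $\pi:A\to B(H)$ *$\tau$-approximable* if there is a net of finite-rank representations $\pi_\nu$ on $H$ that converges to $\pi$ as in the middle column below. The last column is used in §1.2.

| $\tau$ | Convergence, for all $b\in A$ | Equation of type $\tau$ |
|---|---|---|
| $W$ | $\pi_\nu(b)\to\pi(b)$ weakly | $h=x$ |
| $S$ | $\pi_\nu(b)\to\pi(b)$ strongly | $h=xa$ |
| $S'$ | $\pi_\nu(b)^*\to\pi(b)^*$ strongly | $h=cx$ |
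| $S^*$ | both strong limits, along one net | $h=cxa$ |

We say that $A$ *has* $(\tau)$ if all its representations are $\tau$-approximable. Note that $A$ has $(S')$ if and only if the adjoint algebra $A^*$ has $(S)$.

### 1.1 Previous results

For $C^*$-algebras, all four properties are equivalent to being RFD, by Exel and Loring [EL, Theorem 2.4]. For general $A$, Hartz [H, Theorem 1.2] proved that $(W)$ is equivalent to being RFD. He also constructed a noncommutative subalgebra of $M_2(C(\mathbb T))$ that fails $(S)$ [H, Theorem 1.3].

Clouâtre and Dor-On [CD, Theorem 3.3] showed that $(S^*)$ holds if and only if the maximal $C^*$-cover $C^*_{\max}(A)$ is RFD. Their Questions 1 and 2 ask which RFD algebras have $(S^*)$, and which have $(S)$, their property $(\mathscr F)$.

Property $(S^*)$ is known for finite-dimensional algebras [CR, Theorem 5.1]. It is also known for many semigroup algebras, and for circularly symmetric algebras of functions in which polynomials are dense [CD]. Thompson [T] characterized it by a lifting property of representations. RFD $C^*$-covers are studied further in [HRT].

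### 1.2 New results

A *triple* $(c,h,a)$ consists of matrices $c\in M_{p,m}(A)$, $h\in M_{p,q}(A)$ and $a\in M_{n,q}(A)$. A representation $\pi$ on $H$ *satisfies* the triple if
$$
|\langle\pi(h)\xi,\eta\rangle|\le\|\pi(a)\xi\|\,\|\pi(c)^*\eta\|\qquad(\xi\in H^q,\ \eta\in H^p).\tag{1}
$$
Equivalently, $\pi(h)=\pi(c)X\pi(a)$ for some Hilbert space contraction $X$.

The triple is *locally solvable* if every finite-dimensional representation satisfies it. It is *approximately solvable* if $h$ lies in the norm closure of
$$\{cxa:x\in M_{m,n}(A),\ \|x\|\le1\}.$$
Every triple has type $S^*$. It has type $S$ if $c=I$, type $S'$ if $a=I$, and type $W$ if both hold.

**Theorem A.** *Let $\tau\in\{W,S,S',S^*\}$. An operator algebra $A$ has $(\tau)$ if and only if every locally solvable triple of type $\tau$ is approximately solvable. In particular, $C^*_{\max}(A)$ is RFD if and only if every locally solvable triple is approximately solvable.*

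For $\tau=W$ the condition is the definition of RFD, so this case is Hartz's approximation theorem. The other cases give intrinsic answers to both questions of Clouâtre and Dor-On. The criterion can be verified without any symmetry or grading.

**Theorem B.** *$C^*_{\max}(A)$ is RFD in each of the following cases.*

(a) *$A$ is weak-$*$ closed, and its weak-$*$ continuous finite-dimensional representations separate its points.*

(b) *$A=R(K)$, the closure in $C(K)$ of the rational functions with poles off $K$, where $K\subset\mathbb C$ is any compact set.*

Part (a) covers all weak-$*$ RFD algebras of Mittal and Paulsen [MP]. Point evaluations show that it applies to the multiplier algebra of every reproducing kernel Hilbert space, and to $H^\infty$ of every domain. Compressions show that it applies to the upper triangular operators on $\ell^2$. By Runge's theorem, part (b) covers every singly generated uniform algebra.

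Next we strengthen Hartz's counterexample.

**Theorem C.**

(a) *There is a compact $X\subset\mathbb C^2$ such that $P(X)$, the uniform closure of the polynomials on $X$, has neither $(S)$ nor $(S')$.*

(b) *There is a direct sum of $2\times2$ matrices, similar to a self-adjoint operator, that generates an algebra failing $(S)$.*

Both algebras are commutative and RFD, and their maximal $C^*$-covers are not RFD. By Theorem B(b), neither the number of generators in (a) nor the block size in (b) can be lowered.

**Theorem D.** *There is an algebra with $(S)$ but not $(S')$. There is also an algebra with both $(S)$ and $(S')$ but not $(S^*)$.*

Thus the only implications among the four properties are the trivial ones. In particular, property $(\mathscr F)$ does not imply that $C^*_{\max}(A)$ is RFD.

**Theorem E.** *For each $n\ge1$ there is a singly generated operator algebra $A$ whose finite-dimensional representations determine the norm of $M_n(A)$, but not that of $M_{n+1}(A)$.*

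The case $n=1$ answers [H, Question 3.3] affirmatively.

To my knowledge Theorems A–E are new, apart from the case $\tau=W$ and the special cases recalled in §1.1. The set in Theorem C(a) is due to Cole, Ghosh and Izzo [CGI]; only its application is new.

## 2. Proof of Theorem A

The first lemma is a two-sided relative of the Douglas and Leech factorization theorems. See [MT] for the one-sided problem in a fixed representation. The proof uses duality and semi-invariant subspaces, a method going back to Sarason and Cole.

**Lemma 2.1.** *A triple is approximately solvable if and only if every representation satisfies it.*

*Proof.* Necessity is clear. Suppose that every representation satisfies $(c,h,a)$. This remains true if we replace $c$ and $a$ by
$$c_\varepsilon=\begin{bmatrix}c&\varepsilon I\end{bmatrix},\qquad a_\varepsilon=\begin{bmatrix}a\\ \varepsilon I\end{bmatrix}.$$
If $x$ is a contraction with upper left block $x_{11}$, then
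$$\|c_\varepsilon xa_\varepsilon-cx_{11}a\|\le\varepsilon(\|a\|+\|c\|)+\varepsilon^2.$$
We may therefore assume that $a'a=I$ and $cc'=I$ for some matrices $a',c'$ over $A$.

Let $\omega$ be a bounded functional on $M_{p,q}(A)$ with $|\omega(cxa)|\le\|x\|$ for all $x$. By the Hahn–Banach theorem, it suffices to show that $|\omega(h)|\le1$.

Extend $x\mapsto\omega(cxa)$ to a contractive functional on a matrix algebra over a $C^*$-algebra containing $A$. Such a functional is a coefficient of a $*$-representation. This gives a representation $\sigma$ of $A$ on a space $\mathcal K$, and vectors $u\in\mathcal K^n$, $v\in\mathcal K^m$ of norm at most one, with $\omega(cxa)=\langle\sigma(x)u,v\rangle$. The subspaces
$$
L=\overline{\operatorname{span}}\{\sigma(b)u_j:b\in A,\ j\le n\},\qquad
L_0=\{\zeta\in L:\langle\sigma(b)\zeta,v_i\rangle=0\text{ for all }b,i\}
$$
are invariant. Let $\pi$ be the compression of $\sigma$ to $L\ominus L_0$, and replace the entries of $u$ and $v$ by their projections onto this space. Then $\pi$ is a representation, and still
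$$\omega(cxa)=\langle\pi(x)u,v\rangle.$$
Moreover, the entries of $u$ are now cyclic for $\pi(A)$, and those of $v$ are cyclic for $\pi(A)^*$.

For all $x\in M_{m,n}(A)$ we have
$$
\begin{aligned}
\langle\pi(x)\pi(I-aa')u,v\rangle&=\omega(cx(I-aa')a)=0,\\
\langle\pi(x)u,\pi(I-c'c)^*v\rangle&=\omega(c(I-c'c)xa)=0.
\end{aligned}
$$
By cyclicity, $u=\pi(a)\xi$ and $v=\pi(c)^*\eta$, where $\xi=\pi(a')u$ and $\eta=\pi(c')^*v$. Since $h=c(c'ha')a$, inequality (1) gives
$$|\omega(h)|=|\langle\pi(h)\xi,\eta\rangle|\le\|u\|\|v\|\le1.\qquad\square$$

Theorem A follows at once from Lemma 2.1 and the next result, which characterizes the individual approximable representations.

**Proposition 2.2.** *A representation $\pi$ on $H$ is $\tau$-approximable if and only if it satisfies every locally solvable triple of type $\tau$.*

*Proof.* Finite-rank representations obey (1) for each locally solvable triple. If $a=I$, bound the corresponding factor by $\|\xi\|$. If $c=I$, bound the corresponding factor by $\|\eta\|$. For a triple of type $\tau$, the resulting inequality passes to $\tau$-limits. This proves necessity.

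For sufficiency we may assume $\dim H=\infty$. Fix a finite set $F\subset A$ and orthonormal vectors $\xi_1,\dots,\xi_k$. It is enough to approximate $\pi$ on these data. Extend the vectors to an orthonormal family $\xi=(\xi_1,\dots,\xi_N)$ whose span contains $\pi(b)\xi_j$ and $\pi(b)^*\xi_j$ for $b\in F$, $j\le k$. Consider the identities
$$
\begin{aligned}
&\text{(I)}&\xi_i&=\xi_i&&(i\le N),\\
&\text{(II)}&\pi(b)\xi_j&=\textstyle\sum_i\langle\pi(b)\xi_j,\xi_i\rangle\xi_i&&(b\in F,\ j\le k),\\
&\text{(III)}&\textstyle\sum_i\langle\pi(b)^*\xi_j,\xi_i\rangle\xi_i&=\pi(b)^*\xi_j&&(b\in F,\ j\le k).
\end{aligned}
$$
Keep (II) only if $\tau\in\{S,S^*\}$, and keep (III) only if $\tau\in\{S',S^*\}$. Regard the inner products as fixed scalars. The retained list then reads
$$\pi(a)\xi=\pi(c)^*\xi$$
for matrices $a\in M_{n,N}(A)$ and $c\in M_{N,n}(A)$, each containing $I_N$ as a block. Let $\kappa>0$ be the norm of this vector.

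If (II) is omitted, then $a$ is a scalar matrix. In that case $(c,h,a)$ and $(c,h(a^*a)^{-1/2},I)$ are satisfied by the same representations. The analogous statement holds for $c$ if (III) is omitted. So in every case $\pi$ satisfies each locally solvable triple $(c,h,a)$ with $h\in M_N(A)$.

Let $\mathcal C$ be the set of functionals $h\mapsto\langle\rho(h)\xi',\eta'\rangle$ on $M_N(A)$, where $\rho$ is a finite-dimensional representation and
$$\|\rho(a)\xi'\|\le\kappa,\qquad\|\rho(c)^*\eta'\|\le\kappa.$$
This set is balanced, and taking direct sums shows that it is convex.

Suppose $|\psi(h)|\le\kappa^2$ for all $\psi\in\mathcal C$. By homogeneity $(c,h,a)$ is locally solvable, and so $|\langle\pi(h)\xi,\xi\rangle|\le\kappa^2$. The bipolar theorem therefore gives a net of such data $(\rho_\nu,\xi^\nu,\eta^\nu)$ with
$$
\langle\rho_\nu(h)\xi^\nu,\eta^\nu\rangle\to\langle\pi(h)\xi,\xi\rangle\qquad(h\in M_N(A)).\tag{2}
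$$
Take $h=ca$. The vectors $\rho_\nu(a)\xi^\nu$ and $\rho_\nu(c)^*\eta^\nu$ have norm at most $\kappa$, and their inner product tends to $\kappa^2$. Hence
$$
\|\rho_\nu(a)\xi^\nu-\rho_\nu(c)^*\eta^\nu\|\to0.\tag{3}
$$
By rows (I), the vectors $\xi^\nu,\eta^\nu$ are bounded and $\|\xi^\nu-\eta^\nu\|\to0$. Applying (2) to scalar matrix units gives $\langle\xi^\nu_j,\xi^\nu_i\rangle\to\delta_{ij}$. By the Gram–Schmidt process, there are isometries $J_\nu$ from the space of $\rho_\nu$ into $H$ with $J_\nu\xi_i^\nu\to\xi_i$ for all $i\le N$.

Put $\pi_\nu=J_\nu\rho_\nu(\cdot)J_\nu^*$. By (2),
$$\langle\pi_\nu(b)\xi_j,\xi_i\rangle\to\langle\pi(b)\xi_j,\xi_i\rangle.$$
For $b\in F$ and $j\le k$, rows (II) of (3), when present, give $\pi_\nu(b)\xi_j\to\pi(b)\xi_j$. Rows (III), when present, give $\pi_\nu(b)^*\xi_j\to\pi(b)^*\xi_j$. $\square$

For type $S$, inequality (1) reads $\|\pi(h)\xi\|\le\|\pi(a)\xi\|$. Hence $S$-approximability passes to direct sums and to restrictions to invariant subspaces; compare [CD, Section 2].

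## 3. Proof of Theorem B

### Weak-$*$ closed algebras

By Theorem A, part (a) follows from this exact factorization result.

**Proposition 3.1.** *Let $A$ be as in Theorem B(a). If $(c,h,a)$ is locally solvable, then $h=cxa$ for some $x\in M_{m,n}(A)$ with $\|x\|\le1$.*

*Proof.* Let $\mathcal I$ be a proper weak-$*$ closed ideal of finite codimension. With its quotient matrix norms, $A/\mathcal I$ is an operator algebra [BL, Proposition 2.3.4].

Let $\pi$ be any representation of $A/\mathcal I$, regarded as a representation of $A$, and let $\xi,\eta$ be as in (1). The entries of $\xi$ generate a finite-dimensional invariant subspace $L$. Let $P$ be the projection onto $L$, acting entrywise, and let $\rho$ be the restriction of $\pi$ to $L$. Since $\rho(c)^*P\eta=P\pi(c)^*\eta$, we have
$$
|\langle\pi(h)\xi,\eta\rangle|=|\langle\rho(h)\xi,P\eta\rangle|\le\|\pi(a)\xi\|\,\|\pi(c)^*\eta\|.
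$$
By Lemma 2.1 and compactness of the unit ball, the equation $h=cxa$ has a contractive solution over $A/\mathcal I$. So the weak-$*$ compact sets
$$
\{x\in M_{m,n}(A):\|x\|\le1+\varepsilon,\ h-cxa\in M_{p,q}(\mathcal I)\}\qquad(\varepsilon>0)
$$
are nonempty. As $\mathcal I$ and $\varepsilon$ vary they form a downward directed family, so they have a common point $x$. By hypothesis the ideals $\mathcal I$ have zero intersection. Thus $\|x\|\le1$ and $h=cxa$. $\square$

### The algebras $R(K)$

Let $A=R(K)$. Let $\widetilde A=A^{\perp\perp}$ be its weak-$*$ closure in the commutative von Neumann algebra $\mathcal N=C(K)^{**}$. Each $\zeta\in K$ defines a normal character $F\mapsto F(\zeta)$ of $\mathcal N$. Put
$$\mathcal I=\{F\in\widetilde A:F(\zeta)=0\text{ for all }\zeta\in K\}.$$

We claim that $\mathcal I$ is an ideal of $\mathcal N$. This follows from the classical Cauchy transform argument of Bishop and Wilken; see [G, Section II.8].

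Let $\mu$ be a measure on $K$ annihilating $A$. Write $F\mapsto F_\mu$ for the canonical normal homomorphism $\mathcal N\to L^\infty(|\mu|)$. For area-almost every $\zeta\in\mathbb C$, the function $(z-\zeta)^{-1}$ lies in $L^1(|\mu|)$. For such $\zeta$ and all $F\in\widetilde A$,
$$
\int\frac{F_\mu(z)}{z-\zeta}\,d\mu(z)=
\begin{cases}F(\zeta)\displaystyle\int\frac{d\mu(z)}{z-\zeta},&\zeta\in K,\\[2mm]0,&\zeta\notin K.\end{cases}
$$
Indeed, this holds for rational $F$ because $\mu\perp A$, and both sides are weak-$*$ continuous in $F$.

If $F\in\mathcal I$, the Cauchy transform of $F_\mu\,\mu$ therefore vanishes almost everywhere, so $F_\mu=0$. For every $G\in\mathcal N$, the product $GF$ then annihilates all such $\mu$. So $GF\in\widetilde A$, and hence $GF\in\mathcal I$. This proves the claim.

Since $\mathcal I$ is weak-$*$ closed, $\mathcal I=e\mathcal N$ for a projection $e\in\mathcal I$. Thus
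$$\widetilde A=(1-e)\widetilde A\oplus e\mathcal N,$$
and normal characters separate the points of the first summand.

Let $(c,h,a)$ be locally solvable over $A$. Its image over $(1-e)\widetilde A$ is locally solvable too. Proposition 3.1 gives a contraction $x_1$ over $(1-e)\widetilde A$ with $(1-e)h=cx_1a$.

Applying (1) to point evaluations shows that
$$\begin{bmatrix}cc^*&h\\h^*&a^*a\end{bmatrix}\ge0$$
over $C(K)$. Representations of $e\mathcal N$ are $*$-homomorphisms, so they all satisfy $(ec,eh,ea)$. Lemma 2.1 and weak-$*$ compactness give a contraction $x_2$ over $e\mathcal N$ with $eh=cx_2a$. (If $e=0$, take $x_2=0$.)

Now $x=x_1+x_2$ is a contraction in $M_{m,n}(\widetilde A)=M_{m,n}(A)^{**}$, and $h=cxa$. By Goldstine's theorem there are contractions $x_\lambda$ over $A$ with $cx_\lambda a\to h$ weakly. Convex sets have the same weak and norm closures, so the triple is approximately solvable. Theorem A gives part (b). $\square$

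## 4. Proof of Theorem C

### A uniform algebra

By [CGI, Theorem 1.2], there is a compact polynomially convex set $X\subset\mathbb C^2$ such that $A=P(X)\ne C(X)$ and every point of $X$ is a peak point for $A$.

Let $\rho$ be a finite-dimensional representation of $A$. It has a common eigenvector $\xi$. By polynomial convexity, there is $x\in X$ with $\rho(f)\xi=f(x)\xi$ for all $f\in A$. Let $g\in A$ peak at $x$. The contraction $\rho(g)$ fixes $\xi$, so its adjoint does too. For $f\in A$ we have $g^k(f-f(x))\to0$ uniformly, and therefore
$$\rho(f-f(x))^*\xi=\rho\big(g^k(f-f(x))\big)^*\xi\to0.$$
So $\mathbb C\xi$ reduces $\rho$. By induction on the dimension, every $\rho(f)$ is normal.

The norm is weakly lower semicontinuous. Hence every $S'$-approximable representation $\pi$ obeys
$$\|\pi(f)\xi\|\le\|\pi(f)^*\xi\|\qquad\text{for all }f,\xi.\tag{4}$$

By the Stone–Weierstrass theorem there is $f\in A$ with $\bar f\notin A$. Choose a measure $\mu\perp A$ with $\int\bar f\,d\mu\ne0$. Let $H$ be the closure of $A$ in $L^2(|\mu|)$, so that $\bar f\notin H$. The multiplication representation $\pi$ on $H$ has
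$$\|\pi(f)^*1\|=\|P_H\bar f\|_2<\|f\|_2=\|\pi(f)1\|.$$
This violates (4), so $A$ fails $(S')$. The same argument applies to the conjugate algebra $A^*$, so $A$ also fails $(S)$. This proves (a).

### A compact forest

Part (b) and the second half of Theorem D use the following graph. In both proofs, finite-dimensional representations see only finite parts of trees, while other representations see an invariant measure.

Let $\Gamma$ be the free group on generators $\gamma_{ij}$, $1\le i<j\le6$, and put $\gamma_{ji}=\gamma_{ij}^{-1}$. Let $\Omega$ be its profinite completion. This is a compact metrizable totally disconnected group. It contains $\Gamma$ because free groups are residually finite. Write $dg$ for its Haar probability measure.

Put $V=\Omega\times\{1,\dots,6\}$, with labels $\ell(g,i)=i$ and edges
$$(g,i)\sim(\gamma_{ji}g,j)\qquad(j\ne i).$$
Each vertex has exactly one neighbour with each of the other five labels. A path without backtracking multiplies $g$ by a nontrivial reduced word, so every component is a $5$-regular tree. Right multiplication by $\Omega$ acts by graph automorphisms.

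### A singly generated algebra

For $f\in C(V)$ and $v\sim w$, let
$$
\rho_{vw}(f)=\begin{bmatrix}f(v)&100(f(v)-f(w))\\0&f(w)\end{bmatrix}
=\begin{bmatrix}1&-100\\0&1\end{bmatrix}\begin{bmatrix}f(v)&0\\0&f(w)\end{bmatrix}\begin{bmatrix}1&100\\0&1\end{bmatrix}.
$$
Let $A$ be $C(V)$ with the matrix norms given by $\bigoplus\rho_{vw}$. A countable dense set of pairs $(v,w)$ gives the same norms. For a matrix $x$ over $A$, put $\operatorname{Lip}(x)=\sup_{v\sim w}\|x(v)-x(w)\|$. Then
$$
\max\{\|x\|_\infty,\,100\operatorname{Lip}(x)\}\le\|x\|\le\|x\|_\infty+100\operatorname{Lip}(x).\tag{5}
$$
There is a continuous injection $f:V\to\mathbb R$. By the Weierstrass theorem, $\bigoplus\rho_{vw}(f)$ generates $A$, and this operator is similar to a self-adjoint one.

Let $e_1,\dots,e_6$ be the standard basis of $\mathbb C^6$, and let $\mathbf1=\sum e_i$. Define
$$a(v)=\begin{bmatrix}\mathbf1&e_{\ell(v)}\end{bmatrix}\in M_{6,2},\qquad b=\begin{bmatrix}1&0\end{bmatrix},\qquad\kappa=28.25.$$
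Note that
$$1+100\sqrt6/9<\kappa<20\sqrt2.$$
We show that $(1,b/\kappa,a)$ is locally solvable but not approximately solvable. By Theorem A, this proves (b).

*Local solvability.* The kernel of a finite-dimensional representation is a closed ideal of finite codimension in $C(V)$. So it consists of the functions vanishing on a finite set $F$. It suffices to find $x\in M_{1,6}(A)$ with $\|x\|\le\kappa$ and $xa=b$ on $F$.

Choose an end of each tree, and let $v^+$ be the neighbour of $v$ in the direction of that end. Every edge has the form $\{v,v^+\}$, and the labels of $v,v^+,v^{++}$ are distinct. Put
$$y(v)=\tfrac29\big(\mathbf1-e_{\ell(v)}-\tfrac12e_{\ell(v^+)}\big)^T.$$
Then $y(v)a(v)=b$ and $\|y(v)\|\le1$. Also
$$
\|y(v^+)-y(v)\|=\tfrac29\big\|e_{\ell(v)}-\tfrac12e_{\ell(v^+)}-\tfrac12e_{\ell(v^{++})}\big\|=\sqrt6/9.
$$

The function $y$ need not be continuous, so we cut it off and spread it over clopen sets. Let $d$ be the graph distance and $R\in\mathbb N$. Put
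$$x_0(v)=\max\{0,1-d(v,F)/R\}\,y(v).$$
Then $\operatorname{Lip}(x_0)\le\sqrt6/9+1/R$. The finite set $F'=\{v:d(v,F)\le R\}$ contains the support of $x_0$ and all its neighbours.

Choose an open subgroup $N\subset\Omega$ so small that the sets $vN$, $v\in F'$, are disjoint. Define $x=x_0(v)$ on each $vN$, and $x=0$ elsewhere. Then $x$ is continuous and agrees with $y$ on $F$. Every edge meeting the support of $x$ is an $N$-translate of an edge in $F'$, so $\operatorname{Lip}(x)\le\operatorname{Lip}(x_0)$. For large $R$, (5) gives $\|x\|\le\kappa$.

*No approximate solution.* Suppose $\|x\|\le\kappa$ and $\|xa-b\|\le\varepsilon$. Put $u_i=\int x(g,i)\,dg$. Then
$$|u_i\mathbf1-1|\le\varepsilon,\qquad|u_ie_i|\le\varepsilon.$$
Invariance of Haar measure and (5) give $\|u_i-u_j\|\le\kappa/100$. Summing over the $30$ ordered pairs $i\ne j$, we obtain
$$
12-84\varepsilon\le\Big|2\sum_i(u_i\mathbf1-6u_ie_i)\Big|=\Big|\sum_{i\ne j}(u_i-u_j)(e_j-e_i)\Big|\le\frac{30\sqrt2\,\kappa}{100}.
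$$
The right side is less than $12$, so $\varepsilon$ cannot be arbitrarily small. $\square$

## 5. Proof of Theorem D

### $(S)$ without $(S')$

We use a one-sided variant of Hartz's example:
$$
A=\left\{\begin{bmatrix}f&k\\0&g\end{bmatrix}:f,k\in C(\mathbb T),\ g\in A(\mathbb D)\right\}\subset M_2(C(\mathbb T)),
$$
where $A(\mathbb D)$ is the disc algebra. With respect to the projections $\pi(e_{11})$ and $\pi(e_{22})$, any representation $\pi$ has the form
$$\begin{bmatrix}f(U)&k(U)Y\\0&g(C)\end{bmatrix}.$$
Here $U$ is unitary, $C$ and $Y$ are contractions, and $UY=YC$.

Let $D=(I-Y^*Y)^{1/2}$. Then
$$\|DC\xi\|^2=\|C\xi\|^2-\|Y\xi\|^2\le\|D\xi\|^2,$$
so $DC=C_0D$ for some contraction $C_0$. The isometry $(\xi_1,\xi_2)\mapsto(\xi_1,Y\xi_2,D\xi_2)$ identifies $\pi$ with the restriction to an invariant subspace of
$$\begin{bmatrix}f(U)&k(U)\\0&g(U)\end{bmatrix}\oplus g(C_0).$$
The first summand is $S$-approximable by the Exel–Loring theorem for $M_2(C(\mathbb T))$. The second is $S$-approximable by using finite-dimensional compressions of $C_0$. So $A$ has $(S)$.

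Now suppose that $\pi$ is finite-dimensional. Since $C^*Y^*=Y^*U^*$, the range of $Y^*$ is spanned by eigenvectors of $C^*$ with unimodular eigenvalues. A contraction is isometric on the span of such eigenvectors. Hence
$$\|\pi(e_{12})^*\xi\|=\|\pi(ze_{12})^*\xi\|\qquad\text{for all }\xi.$$
This identity passes to $S'$-limits. For the multiplication representation on $L^2(\mathbb T)\oplus H^2$ and $\xi=(1,0)$, its two sides are $1$ and $0$. So $A$ fails $(S')$.

### $(S)$ and $(S')$ without $(S^*)$

Let $E\subset V\times V$ be the compact set of oriented edges of the forest in §4. Put $r(v,w)=v$ and $s(v,w)=w$, and define
$$
\mathcal G=\left\{\begin{bmatrix}f\circ r&k\\0&g\circ s\end{bmatrix}:f,g\in C(V),\ k\in C(E)\right\}\subset M_2(C(E)).
$$

*The algebra $\mathcal G$ has $(S)$ and $(S')$.* Let $\sigma$ be a $*$-representation of $C(E)$ on $\mathcal K$, and let $P$ be a projection commuting with all $\sigma(f\circ r)$. Then
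$$
\pi_{\sigma,P}\left(\begin{bmatrix}f\circ r&k\\0&g\circ s\end{bmatrix}\right)=\begin{bmatrix}\sigma(f\circ r)&P\sigma(k)\\0&\sigma(g\circ s)\end{bmatrix}
$$
is a representation of $\mathcal G$. Indeed, $(1-P)\mathcal K\oplus0$ is invariant for the entrywise action of $\sigma$ on $\mathcal G$. The map $\pi_{\sigma,P}$ is the direct sum of the restriction to this subspace and the compression to its complement.

Order the five edges at each vertex by label. This identifies $E$ with $V\times\{1,\dots,5\}$, with $r$ as the first coordinate. The pairs $(\sigma,P)$ are therefore exactly the $*$-representations of
$$C(V)\otimes(\mathbb C^5*\mathbb C^2),$$
where $*$ denotes the unital full free product. Such free products of RFD $C^*$-algebras are RFD [EL, Theorem 3.2], and hence so is this tensor product. By the Exel–Loring theorem, each $\pi_{\sigma,P}$ is $S$-approximable.

Let $\pi$ be any representation of $\mathcal G$. By the theorems of Arveson and Stinespring, it is a compression of the entrywise action of some $\sigma$ on $\mathcal K\oplus\mathcal K$. Since $\pi$ is a $*$-homomorphism on the diagonal $C(V)\oplus C(V)$, its space reduces the diagonal. So that space is $H_1\oplus H_2$, where $H_1$ reduces all $\sigma(f\circ r)$ and $H_2$ reduces all $\sigma(g\circ s)$. Thus $\pi$ is the restriction of $\pi_{\sigma,P_{H_1}}$ to an invariant subspace, and $\mathcal G$ has $(S)$.

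Reversing edges and exchanging the two coordinates identifies $\mathcal G^*$ with $\mathcal G$. So $\mathcal G$ also has $(S')$.

*The algebra $\mathcal G$ fails $(S^*)$.* Let $E_{ij}$ be the clopen set of edges with labels $(i,j)$. Put $t_{ij}=1_{E_{ij}}e_{12}$ and $t=\sum_{i\ne j}t_{ij}$. We claim that every finite-dimensional representation $\pi$ obeys
$$
2\operatorname{Re}\langle\pi(t)\xi,\xi\rangle\le\tfrac12\|\xi\|^2+2\sum_{i\ne j}\big(\|\pi(t_{ij})\xi\|^2+\|\pi(t_{ij})^*\xi\|^2\big).\tag{6}
$$

Decompose the space as $\bigoplus_vH'_v\oplus\bigoplus_wH''_w$, the joint eigenspaces of the two copies of $C(V)$. If $(v,w)\notin E_{ij}$, there are $f,g$ with $f(v)=g(w)=1$ and $(f\circ r)1_{E_{ij}}(g\circ s)=0$. So the only possibly nonzero blocks of $\pi(t_{ij})$ are maps $T_{vw}:H''_w\to H'_v$ with $(v,w)\in E_{ij}$. Since $r$ and $s$ are injective on each $E_{ij}$, the sum in (6) equals
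$$\sum_{(v,w)\in E}\big(\|T_{vw}\xi''_w\|^2+\|T_{vw}^*\xi'_v\|^2\big).$$

Form the finite bipartite graph whose vertices are the nonzero eigenspaces, joining $H'_v$ to $H''_w$ when $v\sim w$. It is a forest, since a cycle would give a closed path in $V$ without backtracking. Root each component, and assign to each edge its endpoint farther from the root. No vertex is assigned twice.

The left side of (6) is the sum over edges of $2\operatorname{Re}\langle T_{vw}\xi''_w,\xi'_v\rangle$. Each such term is bounded by both
$$
\tfrac12\|\xi'_v\|^2+2\|T_{vw}\xi''_w\|^2\qquad\text{and}\qquad\tfrac12\|\xi''_w\|^2+2\|T_{vw}^*\xi'_v\|^2.
$$
Use the bound whose first term belongs to the assigned endpoint, and sum. This proves (6). The inequality extends to finite-rank representations and to their $S^*$-limits.

Now give each $E_{ij}\cong\Omega$ the measure $dg/30$. By invariance, it does not matter whether this identification uses $r$ or $s$. Let $H_1$ and $H_2$ be the subspaces of $L^2(E)$ consisting of functions of $r$ and of $s$, respectively. They reduce the corresponding diagonal entries of $\mathcal G$. So compressing the multiplication representation to $H_1\oplus H_2$ gives a representation $\pi$.

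Take $\xi=(1,1)$. Then $\|\xi\|^2=2$, and the left side of (6) is $2$. The projection onto $H_1$ averages over the five edges with a given first vertex. Hence
$$\|\pi(t_{ij})\xi\|^2=\big\|\tfrac15 1_{\{\ell\circ r=i\}}\big\|_2^2=\tfrac1{150}.$$
Likewise $\|\pi(t_{ij})^*\xi\|^2=\frac1{150}$. The right side of (6) is therefore $1+2\cdot30\cdot\frac2{150}=\frac95<2$. So $\pi$ is not $S^*$-approximable. $\square$

## 6. Proof of Theorem E

Put $m=n+1$, $\beta=4\sqrt m$ and $\alpha=\beta\sqrt n+1$. With $\Omega$ as in §4, let
$$Z=\{o\}\sqcup(\Omega\times\{1,\dots,m\}).$$
For $f\in C(Z)$ write $f_i(g)=f(g,i)$. Define homomorphisms $\rho_g$ on $\mathbb C\oplus\mathbb C^m$, for $g\in\Omega$, and $\pi$ on $\mathbb C\oplus L^2(\Omega)^m$ by
$$
\rho_g(f)=\begin{bmatrix}f(o)&\alpha\operatorname{row}(f_i(g)-f(o))\\0&\operatorname{diag}(f_i(g))\end{bmatrix},\qquad
\pi(f)=\begin{bmatrix}f(o)&0\\\beta\operatorname{col}(f_i-f(o))&\operatorname{diag}(M_{f_i})\end{bmatrix}.
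$$
Let $A$ be $C(Z)$ with the matrix norms given by $\pi\oplus\bigoplus_g\rho_g$. Its norm is equivalent to the supremum norm. Since $Z$ embeds in $\mathbb R$, the algebra $A$ is singly generated.

For $f\in M_k(A)$ with $f(o)=0$, put
$$
R(f)=\sup_g\Big\|\sum_if_i(g)f_i(g)^*\Big\|^{1/2},\qquad C(f)=\Big\|\int\sum_if_i(g)^*f_i(g)\,dg\Big\|^{1/2}.
$$
Then $\|f\|_\infty\le R(f)$, and taking traces gives $C(f)\le\sqrt k\,R(f)$. Also
$$
\begin{aligned}
\alpha R(f)&\le\sup_g\|\rho_g(f)\|\le\alpha R(f)+\|f\|_\infty,\\
\beta C(f)&\le\|\pi(f)\|\le\beta C(f)+\|f\|_\infty.
\end{aligned}\tag{7}
$$

*The $\rho_g$ determine the norm of $M_n(A)$.* If $f\in M_n(A)$ and $f(o)=0$, then (7) gives
$$\|\pi(f)\|\le(\beta\sqrt n+1)R(f)\le\sup_g\|\rho_g(f)\|.$$
For general $f\in M_n(A)$, suppose $\sup_g\|\rho_g(f)\|<1$. Then $\|f\|_\infty<1$. Put $\lambda=f(o)$. The Möbius map
$$
\Phi_\lambda(X)=(1-\lambda\lambda^*)^{-1/2}(X-\lambda)(1-\lambda^*X)^{-1}(1-\lambda^*\lambda)^{1/2}
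$$
preserves the closed unit ball of each $M_n(B(H))$, and has inverse $\Phi_{-\lambda}$ [Ha]. It commutes with unital homomorphisms applied entrywise.

Thus $\tilde f=\Phi_\lambda\circ f$ vanishes at $o$ and satisfies $\sup_g\|\rho_g(\tilde f)\|\le1$. By the case just treated, $\|\pi(\tilde f)\|\le1$. Hence $\pi(f)=\Phi_{-\lambda}(\pi(\tilde f))$ is a contraction. By scaling, $\|f\|=\sup_g\|\rho_g(f)\|$ on $M_n(A)$.

*Finite-dimensional representations do not determine the norm of $M_m(A)$.* Define $f\in M_m(A)$ by $f(o)=0$ and $f_i\equiv e_{i1}$. Then $R(f)=1$ and $C(f)=\sqrt m$, so $\|f\|\ge\beta\sqrt m$.

A finite-dimensional representation $\rho$ depends only on the values of functions on a finite set $F\subset Z$. Haar measure on $\Omega$ has no atoms. So there is a clopen set $U\subset\Omega$ of measure at most $1/m$ containing the first coordinates of the points of $F\setminus\{o\}$.

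Define $f'$ by $f'(o)=0$ and $f'_i=1_Uf_i$. Then $\rho(f')=\rho(f)$, $R(f')\le1$ and $C(f')\le1$. By (7),
$$\|\rho(f)\|\le\|f'\|\le\alpha+1=\beta\sqrt n+2.$$
This bound is independent of $\rho$. It is strictly less than $\|f\|$, because
$$\beta(\sqrt m-\sqrt n)=\frac{4\sqrt m}{\sqrt m+\sqrt n}>2.\qquad\square$$
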